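# Optimal Kaluza–Klein Mass Bounds for Compact Hyperbolic Internal Worlds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how light the $k$-th Kaluza–Klein graviton can be on a compact hyperbolic manifold of given dimension, diameter and volume. For fixed $k$, the dependence on the diameter is found up to a constant factor. The joint dependence on $k$, diameter and volume is found to leading exponential order.

## 1. Introduction and Statement of the Problem

Extra dimensions can account for the weakness of gravity through their volume [1]. On a product of four-dimensional space-time with a compact $d$-manifold $M$ of volume $V$, the Planck mass is related to the fundamental scale by $M_{pl}^2=M_*^{d+2}V$. The price is a tower of gravitons, whose squared masses are the Laplace eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ of $M$.

Kaloper, March-Russell, Starkman and Trodden [2] proposed a compact hyperbolic manifold (CHM) as the internal space. For curvature radius $R$ and diameter $L$ they used the estimate
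$$V\simeq aR^d e^{(d-1)L/R},\tag{1}$$
and expected masses of at least $1/L$. Tabbash [3] examined this expectation using an eigenvalue bound that becomes negative for $L\gg R$. Her conclusion was that geometry supplies no lower bound on the graviton masses, so that each manifold must be studied separately.

From now on $R=1$ and $n=d-1\ge1$. Positive lower bounds do exist. Under $\mathrm{Ric}\ge-n$, the optimal bound on $\lambda_1$ is of order $e^{-nL/2}$ for large $L$ [4]. The examples showing optimality are collapsing warped products [5]. Hyperbolic surfaces attain the same order when a separating geodesic is pinched [6], but Mostow rigidity forbids such deformations for $d\ge3$. For the higher modes there is Gromov's bound $\lambda_k\ge C^{-1-L}L^{-2}k^{2/d}$ [7]. Related inequalities are applied to Kaluza–Klein masses in [8].

This leaves open what the best bound is for CHMs, and how it depends on $k$ and $V$. We answer with two theorems. Constants $c,C>0$ depend only on $d$, and $c_\varepsilon,C_\varepsilon$ only on $d$ and $\varepsilon$. "Bounded" means bounded in terms of $d$.

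**Theorem 1.** *Let $M$ be a closed connected Riemannian $d$-manifold of diameter at most $L$, where $L\ge1$.*

*(a) If $\mathrm{Ric}\ge-n$, then for every $k\ge1$,*
$$\lambda_k\ge c\min\{1,\ \sqrt k\,e^{-nL/2}\}.$$

*(b) If $M$ is hyperbolic and has volume $V$, then*
$$\lambda_1\ge c\,Ve^{-nL}/L.$$

**Theorem 2.** *Let $d\ge2$, $0<\varepsilon<1$ and $k,L,V\ge1$, with $k$ an integer. Suppose that*
$$E:=\max\{k^{1/2+\varepsilon}e^{-nL/2},\ V^{1+\varepsilon}e^{-nL}\}\le c_\varepsilon .$$
*Then there is an orientable $d$-dimensional CHM with diameter at most $L$, volume at least $V$, and $\lambda_k\le C_\varepsilon E$.*

Let $\Lambda_k(L,V)$ be the infimum of $\lambda_k$ over $d$-dimensional CHMs of diameter at most $L$ and volume at least $V$. For fixed $k$ and $V$, the theorems give
$$\Lambda_k(L,V)\asymp e^{-nL/2}\qquad(L\to\infty)\tag{2}$$
in every dimension. If $k=\lceil e^{\alpha nL}\rceil$ and $V=e^{\beta nL}$ with $0\le\alpha,\beta<1$, they give
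$$\Lambda_k(L,V)=\exp\Big(-nL\min\Big\{\frac{1-\alpha}2,\ 1-\beta\Big\}+o(L)\Big).\tag{3}$$

The case $k=1$ of Theorem 1(a) is the known bound [4]. To our knowledge, the factor $\sqrt k$, the law (3), and the upper bound in (2) for $d\ge3$ are new. Theorem 1(b) is elementary. Its closest predecessors are Yau's isoperimetric estimate in terms of volume and diameter [9], and the expansion of graphs near the Moore bound [10].

Section 2 prepares the geometry needed for the examples. Section 3, which is independent of it, proves Theorem 1. Section 4 proves Theorem 2.

## 2. Compact Hyperbolic Manifolds

We need CHMs with many totally geodesic hypersurfaces of bounded size, along which they can be cut and reglued. We obtain them from special cube complexes [11]. The objects chosen in this section are fixed once for each $d$.

### 2.1 The starting manifold

By [12], there are a torsion-free cocompact arithmetic lattice $\Gamma_0$ of simplest type and an invariant, locally finite family of hyperplanes of $\mathbb H^d$, called *walls*, with the following properties:

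- Each wall has a stabilizer acting cocompactly on it.
- $\Gamma_0$ acts freely and cocompactly on the dual CAT(0) cube complex $X$, and the quotient is virtually special.

The hyperplanes of $X$ correspond to the walls, and cross exactly when the walls do. For $d=2$ we use the lines of the tiling by regular right-angled pentagons.

Passing to a subgroup of finite index, we may assume that $M_0=\mathbb H^d/\Gamma_0$ is oriented, has volume at least $1$, and contains a non-separating totally geodesic hypersurface [13]. By [11] we may also assume the following for $B_0=X/\Gamma_0$, and hence for its covers.

**(S1)** Hyperplanes are embedded and two-sided. No two oriented edges with the same origin are dual to the same hyperplane.

**(S2)** Two edges at a vertex that are dual to crossing hyperplanes span a square.

We use two more known facts.

**(F1)** Any product of finitely many quasiconvex subgroups of $\Gamma_0$ is closed in the profinite topology [11, 14].

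**(F2)** The convex hull of a $K$-quasiconvex subset of $X$ lies in a neighbourhood of it whose radius depends only on $K$. In particular, a convex cocompact subgroup of $\Gamma_0$ acts cocompactly on a convex subcomplex [15].

Fix a wall $u_0$. Its translates are pairwise disjoint by (S1). For a finite cover $B$ of $B_0$, let $\mathcal U$ be the set of hyperplanes of $B$ that come from these translates. The *label* of an edge is the hyperplane of $B$ dual to it. Let $N(u)$ be the set of vertices on edges whose label equals or crosses $u$.

**Lemma 1.** *There is a finite regular cover $B=X/\Gamma$ of $B_0$ such that each hyperplane $w$ of $B$ admits a function $\sigma:B^0\to\{\pm1\}$ with these properties.*

*(i) Whether $\sigma$ changes along an edge depends only on its label, and $\sigma$ changes along edges labelled $w$.*

*(ii) From each endpoint of an edge labelled $w$, a path on which $\sigma$ is constant leads to an edge with a label $u\in\mathcal U$ such that $\sigma$ is constant on $N(u)$.*

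*Proof.* Call two hyperplanes *remote* if no hyperplane equals or crosses both.

Each side of a wall $w$ contains a translate of $u_0$ remote from $w$. To see this, take a point $\xi$ at infinity on that side which lies on the boundary of no wall. Choose translates $u_j$ of $u_0$ containing points that tend to $\xi$. By local finiteness, the $u_j$ shrink to $\xi$. Suppose that for each $j$ a wall $v_j$ met both $w$ and $u_j$. All the $v_j$ would meet a fixed ball, so one wall would occur infinitely often. Its boundary would contain $\xi$, a contradiction.

There are finitely many $\Gamma_0$-orbits of pairs $(x,w)$, where $x\in X^0$ lies on an edge dual to the wall $w$. For a representative of each orbit, choose a remote translate $u$ on the side of $x$. Choose also a path from $x$ to an edge dual to $u$ which does not cross $w$.

Call $g\in\Gamma_0$ *bad* if this path crosses $gw$, or if $gu$ is not remote from $w$. A wall stabilizer has finitely many orbits on the walls crossing its wall. Hence the bad elements form a finite union of translates of products of at most three wall stabilizers. The identity is not bad. By (F1), some normal subgroup $\Gamma_1$ of finite index contains no bad element for any representative.

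In $B_1=X/\Gamma_1$, each endpoint of an edge dual to a hyperplane $w_1$ can therefore be joined, without crossing $w_1$, to an edge dual to a lift of $u_0$ remote from $w_1$.

Let $\Gamma$ be the kernel of $\Gamma_1\to H_1(\Gamma_1;\mathbb Z/2)$. It is normal in $\Gamma_0$. Given $w$, let $w_1$ be its image in $B_1$. Every loop in $B$ crosses the preimage of $w_1$ an even number of times, so there is a function $\sigma$ changing exactly across this preimage. This gives (i).

For (ii), lift the path just found. The carriers of $u$ and of the hyperplanes crossing $u$ have connected union. By remoteness, that union has no edge dual to a lift of $w_1$. Thus $\sigma$ is constant on $N(u)$. ∎

The elements of $\mathcal U$ correspond to disjoint totally geodesic hypersurfaces in $\mathbb H^d/\Gamma$. Since the cover is regular, they are all isometric to one closed oriented manifold $\Sigma$.

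Choose a $\Gamma_0$-equivariant map $p:X^0\to\mathbb H^d$ such that $p(x)$ is on the same side as $x$ of every translate of $u_0$. This is possible because those translates are disjoint and the action is free. The map $p$ is a quasi-isometry.

### 2.2 Completions and ports

Let $Y\to B$, $y\mapsto\bar y$, be a local isometry from a compact connected cube complex. We recall the canonical completion of Haglund and Wise [11], in the form we need.

For a label $s$ and $y\in Y^0$, let $ys$ be the other end of the edge labelled $s$ at $y$. If $Y$ has no such edge, put $ys=y$. By (S1) this defines an involution of $Y^0$. Crossing labels $s,t$ give commuting involutions. Indeed, by (S2), each component of the subgraph of $Y$ labelled $s$ or $t$ is a point, an edge or a square.

We therefore obtain a finite cover $Z\to B$, possibly disconnected, with vertex set $B^0\times Y^0$. An edge labelled $s$ from $b$ to $b'$ lifts to an edge from $(b,y)$ to $(b',ys)$. Call this lift *stationary* if $ys=y$. The vertices $(\bar y,y)$ and the non-stationary edges between them form a copy of the 1-skeleton of $Y$, called the *diagonal*.

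Let $M_Y$ be the corresponding cover of $\mathbb H^d/\Gamma$. Each vertex $z$ of $Z$ gives a point $p(z)\in M_Y$.

Suppose that $u\in\mathcal U$ and $\bar y\notin N(u)$. Then $y$ is fixed by $u$ and by every label crossing $u$. Thus $u\times\{y\}$ is a lift of degree one. We call the corresponding hypersurface of $M_Y$ a *port*. Ports are pairwise disjoint copies of $\Sigma$, and there are at most $C|Y^0|$ of them. Every edge dual to a port is stationary. Our choice of $p$ has the following consequence.

**(P)** Suppose a path in $Z$ has no stationary edge and lifts to a path from $x$ to $x'$ in $X$. Then the geodesic segment $[p(x),p(x')]$ projects to a curve in $M_Y$ that meets no port.

Indeed, a translate of $u_0$ meeting the segment separates $x$ from $x'$, so the path crosses it.

We say that a point *reaches* a port within distance $\ell$ if a curve of length at most $\ell$ joins it to the port and meets no port earlier.

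**Lemma 2.** *If $z$ lies on a stationary edge, then $p(z)$ reaches a port within a bounded distance. The bound is independent of $Y$.*

*Proof.* Let the edge have label $w$ and ends $(b,y)$, $(b',y)$. Take $\sigma$ from Lemma 1. Since $\sigma(b)\ne\sigma(b')$, we may assume that $\sigma(b)\ne\sigma(\bar y)$.

Lift the path of Lemma 1(ii), starting at $(b,y)$. The second coordinate moves only along labels that occur in this path. By (i), its value of $\sigma$ does not change. At the end, its image in $B$ therefore lies outside $N(u)$, and the edge labelled $u$ there is dual to a port.

Only finitely many paths in $B$ are involved, so this port is at bounded distance from $p(z)$. Follow a shortest curve towards it and stop at the first port met. ∎

Since $M_Y$ covers a fixed manifold and ports have bounded diameter, each port lies within bounded distance of only boundedly many points $p(z)$.

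### 2.3 Half-balls and connectors

Fix a point $o$ on $u_0$ and a side of $u_0$. For large $r$, the sets
$$A_r=\{x\in X^0:\ d(p(x),o)\le r\}$$
are uniformly quasiconvex. Let $Y_r$ be the part of the convex hull of $A_r$ on the chosen side. It is a finite convex subcomplex. By (F2),
$$d(p(y),o)\le r+C\quad(y\in Y_r^0),\qquad |Y_r^0|\le Ce^{nr}.\tag{4}$$

Counting the points $p(y)$ in a half-shell of fixed thickness shows that at least $ce^{nr}$ vertices of $Y_r$ are at bounded distance from $X\setminus Y_r$. A path that leaves $Y_r$, lifted from the diagonal, contains a stationary edge. By Lemma 2, at least $ce^{nr}$ ports of $M_{Y_r}$ are reached from the diagonal within a bounded distance. Call these ports *near*.

All pieces below are compact oriented hyperbolic manifolds with totally geodesic boundary. A *socket* is a pair of boundary components isometric to $\Sigma$ and to its orientation reverse. Two sockets can be *joined* by gluing oppositely oriented components. One socket can be *closed* by gluing its two components together. Cutting along a port creates a socket.

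For each $m\ge1$ there is a connected piece $J_m$ whose boundary consists of $m$ sockets. To construct it, cut $M_{Y_r}$ along its ports, for one large fixed $r$. By (P) the diagonal lies in one component, which has at least four boundary components. Its double along one of them has at least three sockets. Joining copies increases the number of sockets, and closing a socket lowers it by one.

These *connectors* let us wire ports together. Take a graph of bounded degree whose vertices are ports in a disjoint union of manifolds $M_Y$. Cut along each of these ports and join a connector to the resulting socket. Then join the connectors along the edges of the graph. At any port we may also leave one socket free.

Only boundedly many types $J_m$ occur. After wiring, both sides of a port are at bounded distance from each other, from adjacent ports in the graph, and from any free socket left there. Curves that cross no port are unaffected.

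## 3. Advantages of CHMs: Guaranteed Mass Bounds

### 3.1 The whole light tower

Let $M$ be as in Theorem 1(a), and let $\mu$ be its volume measure normalized to total mass one. The main step is a Faber–Krahn inequality. We prove it by localization, which was applied to related inequalities in [16, 17].

**Lemma 3.** *If $u$ is Lipschitz and $v=\mu\{u\ne0\}\le\frac12$, then*
$$\int u^2\,d\mu\le C\big(1+\sqrt v\,e^{nL/2}\big)\int|\nabla u|^2\,d\mu.\tag{5}$$

*Proof.* Put $S=\{u\neq0\}$ and assume $v>0$. Apply Klartag's localization theorem [16, Theorem 1.2] to $1_S-v$, which has mean zero and vanishes nowhere. It writes $\mu$ as a mixture of measures $h(x)\,dx$ on minimizing geodesics. Each is parametrized by an open interval $I$ of length at most $L$, has a smooth positive density with $(h^{1/n})''\le h^{1/n}$, and gives $S$ relative measure $v$. It suffices to prove (5) on such an interval, with $\int_Ih=1$.

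Let $x,y\in I$, and put $\theta=|x-y|>0$ and $\tau=\min\{1,\theta/2\}$. Let $s$ lie between them, at distance $t$ from $x$. The maximum principle gives
$$h(s)^{1/n}\ge h(x)^{1/n}\,\frac{\sinh(\theta-t)}{\sinh\theta}.$$
Consequently
$$h(s)\ge2^{-n}e^{-nt}h(x)\qquad\text{if }\theta-t\ge\tau.\tag{6}$$
The same holds with $x$ and $y$ exchanged.

Thus $h\ge c\,h(x)$ within distance $\tau$ of $x$, and $h\ge c\,h(y)$ within distance $\tau$ of $y$. On the remaining segment both versions of (6) apply. Their maximum equals
$$2^{-n}\sqrt{h(x)h(y)}\,e^{-n\theta/2}e^{n|t-t_*|}$$
for some real $t_*$. Integrating the reciprocal gives
$$\mathcal R(x,y):=\Big|\int_x^y\frac{ds}{h(s)}\Big|\le C\Big(\frac1{h(x)}+\frac1{h(y)}+\frac{e^{n|x-y|/2}}{\sqrt{h(x)h(y)}}\Big).\tag{7}$$

Let $\rho(y)$ be the distance from $y$ to the nearer end of $I$. We have $\int_Ie^{-n\rho}\le2$, while $I\setminus S$ has mass at least $\frac12$. So we can choose $y\notin S$ with
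$$h(y)\ge\tfrac14e^{-n\rho(y)}.$$
Since $u(y)=0$, Cauchy–Schwarz gives $u(x)^2\le\mathcal R(x,y)\int_I u'^2h$. It remains to integrate the three terms of (7) against $h(x)\,dx$ over $S$.

For the third term, use $|x-y|\le L-\rho(y)$:
$$A:=\int_S\sqrt{\frac{h(x)}{h(y)}}\,e^{n|x-y|/2}dx\le\Big(\frac v{h(y)}\int_Ie^{n|x-y|}dx\Big)^{1/2}\le C\sqrt v\,e^{nL/2}.$$

The second term contributes $v/h(y)\le4ve^{nL/2}$, because $\rho(y)\le L/2$.

The first term contributes the length of $S$. If $\rho(x)>1$, apply (6) on the segment from $y$ to the point one unit beyond $x$. This gives $h(x)\ge2^{-n}e^{-n|x-y|}h(y)$, so the integrand of $A$ is at least $2^{-n/2}$ at $x$. Hence $S$ has length at most $2+CA$. Adding the three contributions proves (5). ∎

*Proof of Theorem 1(a).* We follow the standard route from a Faber–Krahn inequality to heat kernel bounds [18]. Let $f\ne0$ be smooth with $\int f\,d\mu=0$ and $\int|f|\,d\mu\le2$. Put $F=\int f^2d\mu$. We claim that
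$$F\le C\big(1+e^{nL/2}F^{-1/2}\big)\int|\nabla f|^2d\mu.\tag{8}$$

If $F\ge32$, take $u=(|f|-F/8)_+$. Then $\mu\{u\neq0\}\le16/F\le\frac12$. Also $f^2\le u^2+F|f|/4$, so $\int u^2d\mu\ge F/2$. Lemma 3 gives (8).

If $F<32$, subtract a median from $f$ and apply Lemma 3 to the positive and negative parts. This gives $F\le C(1+e^{nL/2})\int|\nabla f|^2d\mu$, which again implies (8).

Let $H_t(x,y)$ be the heat kernel with respect to $\mu$. Take $f=H_t(x,\cdot)-1$, so that
$$F(t)=H_{2t}(x,x)-1,\qquad F'(t)=-2\int|\nabla f|^2d\mu.$$
The Li–Yau estimate [19] and Bishop–Gromov comparison give
$$F(1)\le C/\mu(B(x,1))\le Ce^{nL}.$$
Since $F$ decreases, the first term in the bracket of (8) is at most a constant times the second for $t\ge1$. Hence $(F^{-1/2})'\ge ce^{-nL/2}$, and $F(t)\le Ce^{nL}/t^2$ for $t\ge1$. Integrating over $x$ yields
$$\sum_{j\ge1}e^{-2t\lambda_j}\le\frac{Ce^{nL}}{t^2}\qquad(t\ge1).\tag{9}$$
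If $\lambda_k\le1$, take $t=1/\lambda_k$ to obtain $k\le Ce^{nL}\lambda_k^2$. ∎

With $R$ restored, (9) shows that the number of massive gravitons lighter than $m\le1/R$ is at most
$$C\,(mR)^4e^{(d-1)L/R}.\tag{10}$$
The fourth power occurs for every number of extra dimensions.

### 3.2 Large volume forces a gap

*Proof of Theorem 1(b).* Let $b_L\le Ce^{nL}$ be the volume of a ball of radius $L$ in $\mathbb H^d$. Since $V\le b_L$, we may assume that $\lambda_1<n^2/4$. Write $\lambda_1=s(n-s)$ with $0<s<n/2$.

Lift a first eigenfunction $\phi$ to $\mathbb H^d$, and normalize its maximum to be $\phi(x)=1$. Its mean on the sphere of radius $t$ about $x$ is the spherical function. This is an average over angles $\vartheta$ of $(\cosh t-\sinh t\cos\vartheta)^{-s}$, and so is at least $e^{-st}$.

The ball of radius $L$ about $x$ contains a Dirichlet fundamental domain, on which $\phi$ has integral zero. Therefore
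$$e^{-sL}b_L\le\int_{B(x,L)}\phi\le b_L-V.$$
It follows that $sL\ge V/b_L$, and hence $\lambda_1\ge ns/2\ge nV/(2Lb_L)$. ∎

In particular, any CHM that obeys (1) has $m_1^2\ge ca/(LR)$. When $a$ is bounded below and $L\gg R$, this exceeds the expected $1/L^2$.

## 4. Disadvantages of CHMs: Light Gravitons

We now show that the bounds of Section 3 are attained to the accuracy stated in Theorem 2. The light modes live on large pieces with small boundary, which we call *wings*. These are connected through *hubs* of small diameter.

### 4.1 Wings

**Lemma 4.** *For every $r\ge r_0(d)$ there is a connected piece $W_r$ whose boundary is one socket, whose volume is at least $ce^{nr}$, and all of whose points are within distance $r+C$ of the boundary.*

The additive constant in $r+C$ is what makes (2) sharp up to a constant factor.

*Proof.* Take $Y=Y_r$, with its completion $Z$. Call a vertex $z=(b,y)$ of $Z$ *synchronized* if every word of labels that can be read along a path in $B$ from $b$ can also be read from $\bar y$. Diagonal vertices are synchronized.

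Suppose first that $z$ is not synchronized. A shortest word that can be read from $b$ but not from $\bar y$ has length at most $|B^0|^2$. Its lift from $z$ contains a stationary edge. By Lemma 2, $p(z)$ reaches a port within a bounded distance.

Now suppose that $z$ is synchronized. Choose a lift $\tilde b\in X^0$ of $b$. Reading the same words from $\tilde b$ and from $y\in X^0$ defines a label-preserving map $f:X\to X$ with $f(\tilde b)=y$. By (S1) and (S2), it is well defined and is a local isometry. Thus it is an embedding with convex image.

The loops at $b$ whose words also close up at $\bar y$ form a subgroup $\Gamma'$ of finite index in $\Gamma$. The map $f$ is equivariant for an injective homomorphism $\varphi:\Gamma'\to\Gamma$. The image of $\varphi$ has cohomological dimension $d$, so it is cocompact.

For $d\ge3$, Mostow rigidity shows that $\varphi$ is conjugation by an isometry $j$ of $\mathbb H^d$. For $d=2$, the map $f$ is an automorphism of the square complex dual to the pentagon tiling, and so it is again induced by an isometry $j$. In both cases equivariance gives
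$$d\big(p(f(x)),\,j(p(x))\big)\le C\qquad(x\in X^0).\tag{11}$$
The constant is uniform, because there are finitely many maps $f$ up to composition with elements of $\Gamma$.

By (11), for large $r$ the set $f(X)$ contains vertices $y_0\in Y_r$ and $y_1\notin Y_r$, on opposite sides of $u_0$, with $p(y_0)$ and $p(y_1)$ at bounded distance from $o$.

A combinatorial geodesic from $y$ to $y_0$ stays in the convex set $Y_r\cap f(X)$. Pull it back by $f$, project it to $B$, and lift it to $Z$ starting at $z$. The second coordinate follows the original geodesic, so the lift has no stationary edge. By (P), (4) and (11), it gives a curve of length at most $r+C$ that meets no port.

Continue in the same way along a geodesic from $y_0$ to $y_1$. A stationary edge appears within boundedly many steps. Lemma 2 then leads to a port at bounded distance from a vertex whose second coordinate is close to $y_0$. Only boundedly many ports arise in this way, as $z$ ranges over the synchronized vertices. Call them *central*. We have shown that each synchronized vertex reaches a central port within distance $r+C$.

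Now wire all the ports of $M_{Y_r}$.

1. Choose one central port, leave a free socket there, and link all other central ports to it.
2. Link each port that is neither central nor near to a near port.

There are at most $Ce^{nr}$ ports and at least $ce^{nr}$ near ones. The second step can therefore be done with bounded degree.

In the resulting manifold, every point is at bounded distance from a port or a synchronized vertex. Every non-central port is at bounded distance from a near port, and hence from a diagonal vertex. Every synchronized vertex is within $r+C$ of a central port. So every point is within $r+C$ of the free socket. The manifold is connected, and its volume is at least $|Y_r^0|\ge ce^{nr}$. ∎

### 4.2 Hubs

Hyperbolic surfaces of asymptotically minimal diameter were constructed by random methods in [20]. We need pieces of this kind with sockets, in every dimension. We build them from de Bruijn networks [21]. Put
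$$\ell(t)=\frac{1+\varepsilon}{n}\log t.$$

**Lemma 5.** *For every $K\ge1$ there is a connected piece of volume at least $K$ and diameter at most $\ell(K)+C_\varepsilon$. Its boundary consists of between $K$ and $C_\varepsilon K$ sockets, and each point is within $C_\varepsilon$ of a socket.*

*Proof.* **A subgroup of large growth.** Cut $M_0$ along a non-separating totally geodesic hypersurface, and glue $T$ copies in a chain. The result is the convex core of an infinite-volume manifold $\mathbb H^d/\Delta_T$. A test function equal to one away from the two ends shows that the bottom of its spectrum is at most $C/T$.

The bottom of the spectrum equals $\delta(n-\delta)$ when the critical exponent $\delta$ is at least $n/2$, and equals $n^2/4$ otherwise [22]. Thus $\delta\to n$ as $T\to\infty$. Fix $T$ such that $\delta>n/(1+\varepsilon)$, and put $\Delta=\Delta_T\cap\Gamma$. This group has the same critical exponent.

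By (F2), $\Delta$ acts cocompactly on a convex subcomplex $\tilde Y$. Since $\Delta$ has infinite index, $\tilde Y\ne X$. Choose a vertex $y_0\in\tilde Y$ with an edge leaving $\tilde Y$. Put
$$S=\{\gamma\in\Delta:\ d(p(y_0),\gamma p(y_0))\le\rho\},\qquad D=|S|,\qquad m=\Big\lfloor\frac D{8\log D}\Big\rfloor .$$
Then $\limsup_{\rho\to\infty}(\log m)/\rho=\delta$. We fix a large $\rho$ below.

**The block.** By residual finiteness, $S$ injects into a finite quotient $Q=\Delta/\Delta'$. Put $Y=\tilde Y/\Delta'$. The *block* is the component of $M_Y$ containing the diagonal. For $q\in Q$, let $z_q$ be the diagonal vertex at $qy_0$.

Each $z_q$ lies on a stationary edge. By Lemma 2, $p(z_q)$ reaches a port $P_q$ within a bounded distance. Each port equals $P_q$ for boundedly many $q$. These bounds do not depend on $\varepsilon$ or $\rho$. By (P), for $s\in S$ the points $p(z_q)$ and $p(z_{qs})$ are joined by a curve of length at most $\rho$ that meets no port.

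**A colouring.** We colour $Q$ with $2m$ colours so that every set $qS$ contains all of them, following Erdős and Lovász [23]. For a uniformly random colouring, a given $qS$ misses a colour with probability at most
$$2m\,e^{-D/(2m)}\le D^{-3}.$$
It meets at most $D^2$ of the sets $q'S$, counting itself. Since $eD^{-3}D^2\le1$, the local lemma gives the required colouring. Keep the $m$ smallest colour classes, numbered $1,\dots,m$. Each has at most $|Q|/m$ elements.

**The network.** Let $N\ge1$ be minimal with $m^N\ge K$. Take one block for each word $(w_1,\dots,w_N)\in\{1,\dots,m\}^N$. If $q$ has a retained colour $i$, link $P_q$ in this block to a port $P_{q'}$ in the block $(w_2,\dots,w_N,i)$.

Each block receives at most $m\cdot|Q|/m=|Q|$ links, so the arriving links can use distinct indices $q'$. The resulting graph on the ports has bounded degree. Wire it, leaving one free socket in each block at $P_1$.

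Starting from any $p(z_q)$, we can select any retained colour $i$ by moving to a suitable $p(z_{qs})$. We then arrive at some $p(z_{q'})$ in the block $(w_2,\dots,w_N,i)$. The total length is at most $\rho+C_1$, where $C_1$ depends only on $d$. Any block can be reached in $N$ such steps. Now fix $\rho$ so large that $m\ge2$ and
$$\frac{\rho+C_1}{\log m}\le\frac{1+\varepsilon}n .$$

The block now depends only on $d$ and $\varepsilon$. Any point of it can be joined to $p(z_1)$ by a curve of length at most $C_\varepsilon$. If this curve meets a cut port $P_q$, pass through its connector to $p(z_q)$ and continue along the diagonal. Thus every point is within $C_\varepsilon$ of the socket of its block.

The diameter is therefore at most
$$N(\rho+C_1)+C_\varepsilon\le\ell(K)+C_\varepsilon.$$
There are $m^N\in[K,mK]$ blocks, each of volume at least one. ∎

### 4.3 Assembling the internal space

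*Proof of Theorem 2.* Take a hub $\mathcal H$ from Lemma 5 with $K=k+1$. It has $k'$ sockets, where $k+1\le k'\le C_\varepsilon k$. Take a second hub $\mathcal H'$ with $K=\max\{V,k'\}$.

For each socket of $\mathcal H$, take a connector $J_3$. Join it to that socket, to a socket of $\mathcal H'$, and to a copy of the wing $W_r$. Close the remaining sockets of $\mathcal H'$. The result $M$ is a closed connected oriented hyperbolic manifold of volume at least $V$.

Every point outside $\mathcal H'$ is within $r+C_\varepsilon$ of one of these connectors. Any two connectors are within $\ell(k)+C_\varepsilon$ of each other, through $\mathcal H$. Each connector touches $\mathcal H'$, whose diameter is at most $\max\{\ell(k),\ell(V)\}+C_\varepsilon$. Therefore
$$\operatorname{diam}M\le\max\{2r+\ell(k),\ r+\ell(V)\}+C_\varepsilon.\tag{12}$$

For each wing, take a function equal to one on the wing that falls to zero across a fixed collar inside its connector $J_3$. These $k'$ functions have disjoint supports. Each has bounded Dirichlet energy and squared $L^2$ norm at least $ce^{nr}$. The min–max principle gives
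$$\lambda_k(M)\le Ce^{-nr}.$$

Choose $r$ so that the right side of (12) equals $L$. Then
$$e^{-nr}\le C_\varepsilon\max\{k^{(1+\varepsilon)/2}e^{-nL/2},\ V^{1+\varepsilon}e^{-nL}\}\le C_\varepsilon E .$$
If $c_\varepsilon$ is small enough, this also ensures $r\ge r_0$, as Lemma 4 requires. ∎

## 5. Conclusions

For a CHM of any dimension $d\ge2$, geometry bounds the Kaluza–Klein graviton masses as follows.

i) The diameter alone guarantees $m_1\ge cR^{-1}e^{-(d-1)L/(4R)}$. Some CHMs attain this up to a constant, so a bound of order $1/L$ is false in general.

ii) The number of light gravitons obeys (10). By (3), both exponents in that estimate are optimal among CHMs.

iii) If the volume formula (1) holds with a fixed $a$, then $m_1\ge c\sqrt{a/(LR)}$. If instead one only knows that $V\ge R^de^{\beta(d-1)L/R}$ for a fixed $\beta<1$, however close to one, exponentially light gravitons can occur.

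The factors $k^\varepsilon$, $V^\varepsilon$ and $L$ between Theorems 1 and 2 remain, and we have not computed the constants. We make no claim about fermion masses, or about whether these products solve the field equations of a given theory.
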